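\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Weak 2-colorings of locally planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prompted by the work of Briggs, Dobbins and Lee on facet hypergraphs of spheres, we study weak colorings of triangulated surfaces. We show that for every closed surface there is a constant $w$ such that every triangulation of it with edge-width at least $w$ has a 2-coloring of its vertices without a monochromatic face. Equivalently, every such triangulation has a spanning bipartite quadrangulation. This answers a question of K\"undgen and Ramamurthi from 2002. The result extends to embedded graphs with larger faces. It also implies that the faces of any $n$-vertex triangulation of a fixed surface can be pierced by $n/2+O(1)$ vertices.
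\end{abstract}

\section{Introduction}\label{section_intro}

For a graph $G$ embedded in a closed surface, the \textit{face hypergraph} $\FF(G)$ has one hyperedge for each face, consisting of the vertices on its boundary. A \textit{weak coloring} of $G$ assigns colors to the vertices so that no hyperedge of $\FF(G)$ is monochromatic, and $G$ is \textit{weakly $m$-colorable} if $m$ colors suffice. The \textit{transversal number} $\tau(G)$ is the least number of vertices needed to meet every face. The \textit{edge-width} of $G$ is the length of a shortest non-contractible cycle. Graphs of large edge-width are called \textit{locally planar}.

\medskip

Every triangulation of the sphere is weakly 2-colorable, as one sees from the four color theorem or from Petersen's theorem on perfect matchings \cite{KR}. This fails on other surfaces. For instance, the faces of the 7-vertex torus contain a Fano plane. K\"undgen and Ramamurthi \cite{KR} asked whether all such examples need short non-contractible cycles.

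\begin{Q}\label{question_main}
Given a closed surface $\Sigma$, is every triangulation of $\Sigma$ with sufficiently large edge-width weakly 2-colorable?
\end{Q}

In a weak 2-coloring of a triangulation, each face has exactly one monochromatic edge, and the remaining edges form a spanning bipartite quadrangulation. Question \ref{question_main} has mostly been studied in this form. K\"undgen and Thomassen \cite{KT} related it to perfect matchings of the dual graph and answered it for Eulerian triangulations of the torus. Nakamoto, Noguchi and Ozeki \cite{NNO} showed that in this class the only obstruction is a copy of $K_7$. Noguchi \cite{Noguchi} answered the question for the projective plane. To our knowledge, it has remained open for general triangulations of every other surface of positive genus, including the torus.

Proper colorings do not give an answer. Thomassen's five color theorem for locally planar graphs \cite{Thomassen5} yields a weak 3-coloring by merging color classes. To get a weak 2-coloring in this way one would need a proper 4-coloring, and by Fisk's examples \cite{Fisk} no bound on the edge-width guarantees one. Nevertheless, the answer to Question \ref{question_main} is positive for every surface, orientable or not.

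\begin{thm}\label{thm_main}
For every closed surface $\Sigma$ there is an integer $w(\Sigma)$ such that every loopless triangulation of $\Sigma$ with edge-width at least $w(\Sigma)$ is weakly 2-colorable.
\end{thm}

The constant has to depend on the surface, see Example \ref{eg_genus}. On the other hand, the faces need not be triangles.

\begin{thm}\label{thm_graphs}
Let $\Sigma$ be a closed surface other than the sphere. Every simple graph which is 2-cell embedded in $\Sigma$ with edge-width at least $2w(\Sigma)$ is weakly 2-colorable.
\end{thm}

\medskip

In related work, Briggs, Dobbins and Lee \cite{BDL} view a weak 2-coloring as a bipartite subgraph with an edge in every facet, and they build triangulations by connected sums. To pass from the sphere to a surface of higher genus, they remove non-contractible cycles until a planar complex remains. The vertices of these cycles go into the transversal, which gives $\tau(\sK)\leq n/2+g\sqrt{2n}$ for $n$-vertex triangulations of the orientable surface of genus $g$ \cite[Section 7]{BDL}.

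We also cut the surface along cycles, but for Theorem \ref{thm_main} no vertex may be discarded. So we first shrink the cycles to length 2, by identifying vertices and splitting off spherical connected summands. It then remains to find a perfect matching of the dual graph which avoids a bounded number of edges. The error term in the transversal bound becomes a constant, which also answers the last question of \cite{BDL}.

\begin{thm}\label{thm_transversal}
For every closed surface $\Sigma$ there is a constant $c(\Sigma)$ such that every loopless triangulation $\sK$ of $\Sigma$ on $n$ vertices satisfies $\tau(\sK)\leq n/2+c(\Sigma)$.
\end{thm}

\medskip

The rest of the paper proceeds as follows. Section \ref{section_preliminaries} fixes notation and recalls the topological tools. Section \ref{section_matchings} relates weak colorings to perfect matchings. In Section \ref{section_reductions} we introduce the reductions, and in Section \ref{section_construction} we use them to construct a homology basis of cycles of length 2. Theorem \ref{thm_main} is proved in Section \ref{section_proof}, and Theorems \ref{thm_graphs} and \ref{thm_transversal} in Section \ref{section_consequences}. Section \ref{section_final} lists some open problems.

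\section{Preliminaries}\label{section_preliminaries}

Graphs may have loops and parallel edges, so a cycle may have length 1 or 2. A vertex is \textit{even} or \textit{odd} according to its degree. A \textit{triangulation} is a 2-cell embedded graph in which every facial walk has length 3. Homology is always taken over $\ZZ_2$, and sets of edges are regarded as 1-chains. We call a triangulation \textit{admissible} if none of its loops is null-homologous. See \cite{MT} for background on embedded graphs.

The dual $\sK^*$ of a triangulation $\sK$ is a connected cubic graph. Its vertices are the faces of $\sK$, and we identify its edges with those of $\sK$. For a set $X$ of faces, let $\partial X$ be the set of edges which have a face of $X$ on exactly one side. This is both the boundary of the 2-chain $X$ and the edge cut of $X$ in $\sK^*$. In particular, if $\sK$ is admissible, then $\sK^*$ has no bridge, and hence no loop. Since $|\partial X|\equiv |X| \pmod 2$, we then have
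\begin{equation}\label{eqn_odd_cut}
|\partial X|\geq 3 \quad\textrm{whenever $|X|$ is odd.}
\end{equation}

\medskip

From here to the end of Section \ref{section_proof}, $\Sigma$ denotes a closed connected surface other than the sphere, with a fixed Riemannian metric, and $k=\dim H_1(\Sigma)$. A simple closed curve which is null-homotopic in a subsurface of $\Sigma$ bounds a disk in that subsurface \cite{Epstein}. It bounds no other disk in $\Sigma$.

A \textit{system of loops} is a union $\Gamma=\gamma_1\cup\dots\cup\gamma_k$ of piecewise smooth simple closed curves which share a base point and are otherwise disjoint, such that $\Sigma\setminus\Gamma$ is an open disk. The classes $[\gamma_i]$ form a basis of $H_1(\Sigma)$. Every nonzero class is represented by a non-separating simple closed curve, and so it equals $[\gamma_1]$ for some system of loops. By an isotopy, a system of loops can be moved off a given closed disk. It can also be moved so that it meets its former position in finitely many points.

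\medskip

Suppose that $\sK$ is a \textit{surface minor} of $\sG$, that is, it is obtained inside $\Sigma$ by deletions and by contractions of non-loop edges. Then the vertices $v$ of $\sK$ correspond to disjoint trees $T_v\subseteq \sG$, and the edges of $\sK$ are edges of $\sG$. We always picture $\sK$ as the subgraph of $\sG$ formed by these trees and edges. In this way, each face of $\sK$ is a union of faces of $\sG$. Each cycle $C$ of $\sK$ has a \textit{lift} $\widetilde C$, which is the cycle of $\sG$ obtained by joining the edges of $C$ through the trees. The homotopy and homology classes of $C$ are those of $\widetilde C$.

We use the following theorem of Robertson and Seymour \cite{RS}, see also \cite[Section 5.9]{MT}. It is usually stated for face-width, which equals edge-width for triangulations.

\begin{thm}\label{thm_RS}
For every graph $\Lambda$ embedded in $\Sigma$ there is an integer $r$ such that every triangulation of $\Sigma$ with edge-width at least $r$ has a surface minor which is mapped onto $\Lambda$ by a homeomorphism of $\Sigma$.
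\end{thm}

The \textit{mesh} of a triangulation is the largest diameter of a face.

\begin{lemma}\label{lemma_mesh}
For every $\varepsilon>0$, each triangulation $\sG$ of $\Sigma$ with sufficiently large edge-width is mapped by some homeomorphism of $\Sigma$ to a triangulation of mesh less than $\varepsilon$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm_RS} to a triangulation $\Lambda$ of mesh less than $\varepsilon/2$. Collapsing the trees $T_v$ and applying the homeomorphism gives a map $\Sigma\to\Sigma$ which sends each face of $\sG$ into a closed face of $\Lambda$. The trees have disjoint, arbitrarily thin disk neighborhoods, so this map is a uniform limit of homeomorphisms.
\end{proof}

\section{Weak colorings and perfect matchings}\label{section_matchings}

In this section, $\sK$ is an admissible triangulation of any closed surface, possibly the sphere. The following connection with matchings is standard, see \cite{KR,KT}.

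\begin{lemma}\label{lemma_matching_coloring}
Suppose that a perfect matching $M$ of $\sK^*$ avoids the edges of a family of even cycles of $\sK$ which generates the first homology group. Then $\sK$ has a weak 2-coloring whose monochromatic edges are exactly those of $M$.
\end{lemma}
\begin{proof}
Every face has two edges outside $M$, so the indicator function of $E(\sK)\setminus M$ is a cocycle. It vanishes on the given cycles, and hence it is the coboundary of a function $V(\sK)\to\ZZ_2$. This function is the required coloring.
\end{proof}

Let $F$ be a set of edges such that $\sK^*-F$ has no perfect matching. We use Tutte's theorem in the form of \cite[Theorem 2.2.3]{Diestel}. As $\sK^*$ has even order, it gives a set $S$ of faces such that $\sK^*-F-S$ has $q\geq |S|+2$ components, all of them factor-critical. Here a graph is \textit{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Such a graph has odd order, and if it is bipartite then it is a single vertex.

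\begin{Def}\label{def_barrier}
The \textit{positive parts} are the components of $\sK^*-F-S$, and the \textit{negative parts} are the singletons $\{f\}$ with $f\in S$. We call this partition of the faces a \textit{barrier} for $F$. Let $\lambda(f)\in\{1,-1\}$ be the sign of the part containing $f$. An edge $ff'$ of $\sK^*$ between different parts has \textit{weight} $\lambda(f)+\lambda(f')$, and a part $P$ has \textit{weight} $3-|\partial P|$. Edges inside a part have weight 0.
\end{Def}

All weights are even, and negative parts have weight 0. By (\ref{eqn_odd_cut}), the only objects of positive weight are the edges between two positive parts. These have weight 2 and belong to $F$.

For a union $X$ of parts, let $W(X)$ be the total weight of the parts in $X$ and of the edges with at least one end in $X$. Suppose that $X$ contains $q_X$ positive and $s_X$ negative parts. The ends of edges leaving a positive part $P$ contribute $|\partial P|$, and those leaving a negative part contribute $-3$. Hence
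\begin{equation}\label{eqn_weight}
W(X)=3(q_X-s_X)+\sum_{e\in\partial X}\lambda(f_e),
\end{equation}
where $f_e$ is the end of $e$ outside $X$. In particular,
\begin{equation}\label{eqn_total}
\textrm{the sum of all weights is } 3(q-|S|)\geq 6.
\end{equation}
This forces $|F|\geq 3$, and we recover a classical fact \cite{Plesnik}.

\begin{lemma}\label{lemma_two_edges}
Any two edges of $\sK^*$ are avoided by some perfect matching. Consequently, every edge of $\sK^*$ lies in a perfect matching. \qed
\end{lemma}

\section{Reductions of triangulations}\label{section_reductions}

In this section we define two operations on an admissible triangulation $\sK$ of $\Sigma$, and we use them to push a vertex along a path.

\subsection{Emptying and folding}

The first operation undoes a connected sum with a sphere. The second is a form of the vertex identifications familiar from the proof of the planar five color theorem.

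\begin{Def}\label{def_reductions}
A \textit{reduction} is one of the following operations.
\begin{itemize}
\item Let $C$ be a cycle of length 2 or 3 which bounds a disk that is not a face. To \textit{empty} $C$, delete everything in the interior of the disk. If $C$ has length 2, delete also one of its edges.
\item Let some vertices be chosen as \textit{centers}, so that at least one face is incident with no center. Let $\Phi$ be a forest whose edges each join a center to a non-center, such that every face incident with a center contains exactly one edge of $\Phi$. To \textit{fold}, contract $\Phi$. The faces at the centers become digons, which form bundles of parallel edges. Keep one edge from each bundle.
\end{itemize}
\end{Def}

The result is a triangulation of $\Sigma$ and a surface minor of $\sK$.

\begin{lemma}\label{lemma_lift}
If a reduction of $\sK$ is weakly 2-colorable, then so is $\sK$.
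\end{lemma}
\begin{proof}
Suppose that $C$ was emptied. Close up the disk to a sphere, by adding a face if $C$ has length 3 and by gluing the two edges if $C$ has length 2. This sphere has no loops, since $\sK$ is admissible. By Lemmas \ref{lemma_matching_coloring} and \ref{lemma_two_edges}, any given edge of it is monochromatic in some weak 2-coloring and bichromatic in another. So every coloring of $C$, other than a monochromatic triangle, extends to the disk.

For a fold, give each non-center the color of the vertex containing it, and give each center the color opposite to that of the vertex containing it. A face without a center keeps its colors. A face with a center contains an edge of $\Phi$, which is bichromatic.
\end{proof}

We only use two kinds of folds. In both, the centers are incident with no loops and no parallel edges.
\begin{itemize}
\item Let $x$ be an even vertex with a neighbor $u$. The \textit{single fold at $x$ towards $u$} has center $x$, and $\Phi$ consists of every second edge at $x$, including $xu$. From the bundles we keep every second edge of the cycle surrounding $x$.
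\item Let $w$ and $x$ be adjacent odd vertices, and let $u\neq x$ be a neighbor of $w$. Let $wxp$ and $wxp'$ be the faces at $wx$. The edges at $w$ other than $wx$ form a sequence of even length from $wp$ to $wp'$. Take every second one, including $wu$. Exactly one of $wp$ and $wp'$ is taken, say $wp$. Among the edges at $x$ other than $wx$, take every second one starting with $xp'$. If the chosen edges satisfy Definition \ref{def_reductions} with centers $w$ and $x$, we get the \textit{double fold at $(w,x)$ towards $u$}.
\end{itemize}

\begin{lemma}\label{lemma_even}
In a single fold, and in the emptying of a disk whose interior vertices are all even, the set of edges which are deleted or contracted is the boundary of a set of faces.
\end{lemma}
\begin{proof}
For a single fold, take every second face at the center. For an emptying, the faces in the disk can be colored black and white so that the colors differ across every interior edge, because the interior vertices are even. Counting the sides of black and of white faces shows that the numbers of black and white edges on $C$ agree modulo 3. If $C$ has length 3, then its edges have the same color, and we take the faces of the other color. If $C$ has length 2, then its edges have different colors, and we take the faces with the color of the deleted edge.
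\end{proof}

\subsection{Pushing a vertex along a path}

From now on, our triangulations have a distinguished vertex $\rho$, called the \textit{hub}, and all loops are at the hub. If an emptying deletes the hub, we choose a vertex of the emptied cycle as the new hub.

A walk whose ends survive a reduction has an \textit{image}, which is homotopic to it. To obtain the image, replace each contracted vertex by the vertex containing it, and drop the deleted vertices. The result is a walk because any two vertices of an emptied cycle are adjacent. If a walk starts at a deleted hub, we let its image start at the new hub.

\begin{lemma}\label{lemma_push}
Let $\sK$ be an admissible triangulation of $\Sigma$ with hub $\rho$. Let $P=(\rho,v_1,\dots,v_\ell)$ be a path, let $1\leq m\leq \ell$, and call $v_1,\dots,v_m$ active and $v_{m+1},\dots,v_\ell$ inactive. Let $U$ be the set of vertices at distance at most 3 in $\sK-\rho$ from an active vertex. Let $L$ be the subgraph induced on $U\cup\{\rho\}$, without its loops. Assume one of the following.
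\begin{enumerate}[(i)]
\item Every cycle of $L$ is contractible, and $v_\ell$ lies neither in $L$ nor in a disk bounded by a cycle of $L$.
\item We have $m=\ell$, and an edge $v_\ell\rho$ closes $P$ to a non-contractible cycle. Every cycle of $L-\rho$ is contractible, and all non-contractible cycles of $L$ have the same homology class $\gamma\neq 0$.
\end{enumerate}
Then there is a sequence of emptyings, single folds and double folds through admissible triangulations, with all emptied cycles and all faces at centers formed by edges of $L$, after which the following holds.

In case (i), no loop has been created, and the hub consists of vertices of $L$. Every other vertex consists of one vertex of $\sK-\rho$ and possibly some of its neighbors in $\sK-\rho$. There is a path from the hub to $v_\ell$ in which each vertex except the hub contains an inactive vertex.

In case (ii), the hub contains $\rho$, and two edges of $L$ form a cycle of class $\gamma$ through the hub.
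\end{lemma}

\begin{proof}
We keep writing $\rho$ for the current hub and $L$ for what remains of $L$. Its cycles lift to cycles of the original $L$. Distances refer to the original graph $\sK-\rho$. We maintain a path $Q=(\rho,w,x_1,\dots,x_s)$ with the following properties, starting from $Q=P$.
\begin{itemize}
\item Every vertex other than $\rho$ and $w$ is a single vertex of $\sK$. The $x_j$ are vertices of $P$, in their original order.
\item Either $w$ is a vertex of $P$ preceding the $x_j$, or $w$ consists of vertices at distance at most 1 from active vertices.
\item In case (i), $Q$ ends at $v_\ell$. In case (ii), an edge of $L$ closes $Q$ to a non-contractible cycle.
\end{itemize}
In case (ii), we stop as soon as $L$ has a non-contractible cycle of length at most 2.

\smallskip

\textit{Emptyings.} Whenever a cycle of $L$ can be emptied, we empty it and replace $Q$ by its image. If the hub is deleted, the first surviving vertex of $Q$ becomes the hub. This does not happen in case (ii), since the cycle closing $Q$ would then be homotopic to a closed walk in $L-\rho$. The second vertex of the new path is again called $w$, and the properties above are preserved. So before every fold we may assume that
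\begin{equation}\label{eqn_reduced}
\begin{array}{l}
\textrm{$L$ is simple, and each 3-cycle of $L$ either bounds a face}\\
\textrm{or is non-contractible and passes through $\rho$.}
\end{array}
\end{equation}

\smallskip

\textit{The folds are legal.} Our centers will be different from $\rho$ and will consist of vertices at distance at most 2 from active vertices. Thus all their neighbors are in $L$. An edge between two leaves of one star of $\Phi$ forms a non-facial 3-cycle with the center of the star. By (\ref{eqn_reduced}), it becomes a non-contractible loop at the hub.

In a double fold at $(w,x)$, a common neighbor of $w$ and $x$ other than $p$ and $p'$ must be $\rho$, again by (\ref{eqn_reduced}). So the two stars share at most the vertex $\rho$, and $\Phi$ is a forest. Some face has no center, for otherwise $w$ and $x$ would have degree 3 and $\Sigma$ would be the boundary of a tetrahedron. Suppose that the stars do share $\rho$. Then the cycle $\rho wx$ is non-contractible, and $wx$ becomes a non-contractible loop. Any other edge of $L-\rho$ between the two stars becomes a loop homotopic to it, because closed walks in $L-\rho$ are contractible.

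Hence new loops arise only in case (ii). They are at the hub and have class $\gamma$, so the triangulation stays admissible.

\smallskip

\textit{Advancing along $Q$.} Suppose that $s\geq 1$ and that $x_1$ is active. In case (ii) this holds until we stop. If $w$ is adjacent to some $x_j$ with $j\geq 2$, we shorten $Q$ by this edge. In case (ii), this does not change the homotopy class. Otherwise there are three possibilities.
\begin{enumerate}
\item When $w$ is even: Make the single fold at $w$ towards $\rho$. The hub absorbs $w$ and possibly $x_1$, but no other vertex of $Q$. The first vertex of $Q$ outside the hub becomes $w$.
\item When $w$ is odd and $x_1$ is even: Make the single fold at $x_1$ towards $w$. Then $w$ absorbs $x_1$ and some of its neighbors.
\item When $w$ and $x_1$ are odd: Make the double fold at $(w,x_1)$ towards $\rho$. The hub absorbs $w$ and some of its neighbors. The contracted star at $x_1$ is adjacent to the hub and becomes $w$.
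\end{enumerate}
In the last two possibilities, we continue $Q$ after the last $x_j$ contained in the new $w$. If $\rho$ belongs to the star at $x_1$, then a loop is created and we stop. Unless we stop, the listed properties are preserved and $Q$ gets shorter.

\smallskip

\textit{The end of case (ii).} We stop at a cycle of class $\gamma$ through $\rho$ of length at most 2. Suppose that it is a loop. Then the last fold turned an edge of some surviving face into a loop. Before that fold, one end of this edge consisted of vertices at distance at most 2 from active vertices. So the face had three distinct vertices, all in $L$. Its edges cannot all have become loops, since its boundary would then have class $3\gamma\neq0$. Therefore its two other edges form the required cycle.

\smallskip

\textit{The end of case (i).} We reach a path $Q$ in which all the $x_j$ are inactive. If $w$ is an inactive vertex of $P$, we are done. Otherwise we get rid of $w$ by repeating the following step. As before, we empty cycles of $L$ whenever possible, and we finish if this deletes $w$ or makes it the hub.

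If $w$ is even, make the single fold at $w$ towards $\rho$ and finish. If $w$ is odd, let $y$ be the third vertex of a face at the edge $\rho w$. If $y$ is odd, make the double fold at $(w,y)$ towards $\rho$ and finish. If $y$ is even, make the single fold at $y$ towards $\rho$ and repeat. This last fold does not absorb $w$, since $\rho$ and $w$ are consecutive neighbors of $y$.

The process ends because the number of vertices decreases. Apart from the hub, the only contracted vertex which can remain is the star at $y$ from the final double fold. The image of $Q$ contains the required path.
\end{proof}

\section{Construction of a homology basis of short cycles}\label{section_construction}

Let $(\sG_n)$ be a sequence of loopless triangulations of $\Sigma$ whose mesh tends to 0. All statements below concern sufficiently large $n$, and we often omit the index. A subset of $\Sigma$ depending on $n$ is \textit{tiny} if its diameter is $o(1)$. It is \textit{near} a fixed set $Y$ if all its points are within distance $o(1)$ of $Y$. When we say this of a family of sets, the bound $o(1)$ is uniform over the family. For a vertex $v$ of a surface minor, these words refer to the tree $T_v$.

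Fix a system of loops $\Gamma=\gamma_1\cup\dots\cup\gamma_k$. In each $\gamma_i$ choose a closed arc $g_i$ which avoids the base point, and call it a \textit{gap}. The closure $\Theta$ of $\Gamma\setminus(g_1\cup\dots\cup g_k)$ is a tree, so it has arbitrarily thin disk neighborhoods.

\begin{lemma}\label{lemma_two_types}
Let $Z$ be a cycle of $\sG_n$ which consists of a possibly empty path near $\Theta$ and a remainder $\widehat Z$ that is tiny or near $g_i$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $Z$ bounds a disk which is tiny or near $\Theta\cup g_i$.
\item $Z$ has class $[\gamma_i]$, and $\widehat Z$ is a path near $g_i$ whose ends are near the two different ends of $g_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the path is empty or $\widehat Z$ is tiny, then $Z$ is tiny, near $g_i$, or near $\Theta$, and (a) holds. Otherwise, each end of $\widehat Z$ is near both $\Theta$ and $g_i$, and hence near an end of $g_i$. A thin regular neighborhood of $\Theta\cup g_i$ is the union of a disk around $\Theta$ and a disk around $g_i$, which meet in two small disks around the ends of $g_i$. If both ends of $\widehat Z$ lie in the same small disk, then $Z$ is null-homotopic in this neighborhood, and (a) holds. If not, then $Z$ is homotopic to $\gamma_i$ up to orientation.
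\end{proof}

\begin{prop}\label{prop_construction}
There is an admissible triangulation $\sK_n$ with hub $\rho$, and a subtree $T_0$ of $T_\rho$, with the following properties.
\begin{enumerate}[(K1)]
\item $\sK_n$ is obtained from $\sG_n$ by emptyings, single folds and double folds, through admissible triangulations. All emptied disks and all faces at centers are near $\Gamma$.
\item $T_0$ is near $\Theta$, and each component of $T_\rho-T_0$ is near a gap. For $v\neq\rho$, the tree $T_v$ is tiny or near a gap.
\item For every $i$ there is a cycle $F_i$ of length 2 through $\rho$ with class $[\gamma_i]$.
\end{enumerate}
\end{prop}

\begin{proof}
The midpoint of $g_i$ divides it into two closed \textit{half-gaps}. Let $z_i$ be a vertex of $\sG_n$ near this midpoint. As the first hub we take a vertex near the base point.

\smallskip

We first treat the $2k$ half-gaps one at a time, keeping the following conditions. There are no loops, the hub is near $\Theta$, all other vertices are tiny, and all reductions have taken place near $\Theta$. Moreover, for each half-gap $h\subseteq g_i$ treated so far, there is a path from the hub to $z_i$ whose other vertices are near $h$.

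Let $h\subseteq g_i$ be the next half-gap. Take a walk in $\sG_n$ which starts in $T_\rho$, runs near $\Theta$ to the point where $h$ meets $\Theta$, and then runs near $h$ to $z_i$. Its image contains a path $P$ from $\rho$ to $z_i$ in which vertices from the first portion are followed by vertices from the second. Declare the former active. If there are none, then $h$ needs no treatment. Otherwise, the graph $L$ of Lemma \ref{lemma_push} is near $\Theta$. Its cycles bound disks near $\Theta$, and these miss $z_i$. So case (i) of the lemma applies. It gives the path for $h$, and the images of the earlier paths contain paths for the earlier half-gaps. The vertices other than the hub stay tiny, since we apply the lemma at most $2k$ times.

\smallskip

Let $T_0$ be the tree of the hub at this point. We now treat the gaps $g_1,\dots,g_k$ in turn. The two paths to $z_i$ form a closed walk of class $[\gamma_i]$. After shortcuts near $g_i$, it becomes a cycle of the same class through $\rho$ whose other vertices are near $g_i$. Declare all of these vertices active. Then $L-\rho$ is near $g_i$, so its cycles are contractible. A cycle of $L$ through $\rho$ lifts to a path in $T_0$ together with a remainder near $g_i$. By Lemma \ref{lemma_two_types}, it has class $[\gamma_i]$ or bounds a disk near $\Theta\cup g_i$. So case (ii) of Lemma \ref{lemma_push} applies and gives $F_i$.

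In this step, only vertices near $g_i$ are merged with each other or with the hub, and the emptied disks are near $\Theta\cup g_i$. This gives (K1) and (K2). For $j>i$, the vertex $z_j$ survives, and we replace the paths to it by their images. For $j<i$, the vertex of $F_j$ other than $\rho$ is not in $L$. It is not in the interior of an emptied disk either, since then $F_j$ would be contractible. So $F_j$ survives.
\end{proof}

The cycles $F_i$ all pass through the hub, but in the dual graph they are far apart in the following sense. Let $R$ be the complement of a finite set in the open disk $\Sigma\setminus\Gamma$. By (K1), $\sK_n$ and $\sG_n$ eventually coincide around any compact subset of $R$. We say that a sequence of sets $A_n$ of faces of $\sK_n$ \textit{exhausts} $R$ if, for every compact $Y\subseteq R$, the set $A_n$ eventually contains all faces which meet $Y$. A set of faces \textit{touches} $F_i$ if one of its faces is incident with an edge of $F_i$.

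\begin{lemma}\label{lemma_separation}
Suppose that the sets $A_n$ exhaust $R$, that they are connected in $\sK_n^*$, and that $|\partial A_n|$ is bounded. Then, for large $n$, each component of $\sK_n^*-A_n$ touches at most one of $F_1,\dots,F_k$.
\end{lemma}

\begin{proof}
We may assume that $k\geq 2$. Let $C$ be a cycle of $\sK_n$ of bounded length. Its lift consists of a possibly empty path in $T_0$ and a connected remainder $\widehat C$. By (K2), $\widehat C$ is a union of boundedly many pieces, each tiny or near a gap. So $\widehat C$ is itself tiny or near a single gap, and Lemma \ref{lemma_two_types} applies to $\widetilde C$.

Let $X$ be a component of $\sK_n^*-A_n$. Both $X$ and its complement are connected, so $\partial X$ is a minimal cut. Equivalently, no nonempty proper subset of $\partial X$ is a boundary. Decompose $\partial X$ into edge-disjoint cycles of $\sK_n$. They have bounded length, so their classes lie in $\{0,[\gamma_1],\dots,[\gamma_k]\}$, and these classes add up to 0. By minimality, there is either one cycle, or there are two cycles of the same class $[\gamma_i]$. In both cases, the union $B$ of their remainders is tiny or near a single gap. Let $\eta$ be one third of the least distance between two gaps. Then $B$ has distance at least $\eta$ from all gaps but at most one.

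Let $g_j$ have distance at least $\eta$ from $B$. We show that $X$ does not touch $F_j$. Let $\widetilde X$ be the set of faces of $\sG_n$ which lie in faces of $X$. Its boundary is the sum of the lifts of the cycles above, since the two differ by a 1-cycle supported on a forest. Hence $\partial\widetilde X$ is contained in $T_0\cup B$.

Fix an arc $b$ within distance $\eta/2$ of $g_j$ which has both ends in $R$ and meets $\Gamma$ only in a crossing at the midpoint of $g_j$. By Lemma \ref{lemma_two_types}, $\widehat F_j$ is a path near $g_j$ from one end of $g_j$ to the other, so it meets $b$. The union of $b$ and the interior of this path is connected and misses $T_0\cup B$. Thus the faces of $\sG_n$ which meet it are all in $\widetilde X$ or all outside $\widetilde X$. The faces at the ends of $b$ belong to $A_n$, so they are all outside. Since $\widehat F_j$ contains both edges of $F_j$, the set $X$ does not touch $F_j$.
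\end{proof}

\section{Weak 2-colorability for large edge-width}\label{section_proof}

In this section we prove Theorem \ref{thm_main}. For the sphere it follows from Lemmas \ref{lemma_matching_coloring} and \ref{lemma_two_edges}. Suppose that it fails for another surface $\Sigma$. Then there are loopless triangulations $\sG_n$ of $\Sigma$ which are not weakly 2-colorable and whose edge-width tends to infinity.

An emptying does not decrease the edge-width. By Lemma \ref{lemma_lift}, we may therefore assume that $\sG_n$ is simple and that each of its 3-cycles bounds a face. By Lemma \ref{lemma_mesh}, we may also assume that the mesh tends to 0. After passing to a subsequence, the set of odd vertices of $\sG_n$ converges in the Hausdorff metric to a closed set $O\subseteq\Sigma$, where $O=\emptyset$ if no $\sG_n$ has an odd vertex.

\subsection{The choice of the system of loops}

The choice of $\Gamma$ depends on $O$.
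\begin{itemize}
\item When $O$ is infinite, choose $\Gamma$ so that $O\setminus\Gamma$ is infinite. Of two systems of loops with finite intersection, at least one has this property.
\item When $O$ is finite, choose a closed disk $\Omega$ with $O$ in its interior. The boundary of the 1-chain $E(\sG_n)$ is the set of odd vertices, which lies in $\Omega$. So this chain defines a class in $H_1(\Sigma,\Omega)\cong H_1(\Sigma)$. Pass to a subsequence on which this class is a constant $\omega$. Choose $\Gamma$ disjoint from $\Omega$ and such that $\omega\in\{0,[\gamma_1]\}$.
\end{itemize}

Let $\sK_n$ and $F_1,\dots,F_k$ be given by Proposition \ref{prop_construction}, and let $F$ be the set of the $2k$ edges of these cycles. By Lemma \ref{lemma_lift}, $\sK_n$ is not weakly 2-colorable. By Lemma \ref{lemma_matching_coloring}, $\sK_n^*-F$ has no perfect matching. Fix a barrier for $F$, with the notation of Definition \ref{def_barrier}.

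Let $D$ consist of the edges of $F$, the edges between two negative parts, and the edges of $\partial P$ for all parts $P$ with $|\partial P|\geq5$. The positive weights add up to at most $4k$, so by (\ref{eqn_total}) the negative weights add up to at least $-4k$. Hence $|D|\leq 2k+2k+10k=14k$. After passing to a subsequence, the edges of $D$ converge to a finite set $D_\infty\subseteq\Sigma$. Put
$$R=\Sigma\setminus(\Gamma\cup D_\infty).$$
This is a connected open set. By the definition of $D$,
\begin{equation}\label{eqn_alternate}
\lambda(f)=-\lambda(f')\quad\textrm{for every edge $ff'\notin D$ between different parts.}
\end{equation}

\begin{lemma}\label{lemma_singletons}
For every compact $Y\subseteq R$ and all large $n$, each face which meets $Y$ is a part by itself.
\end{lemma}

\begin{proof}
Suppose otherwise. Along a subsequence, some face meeting $Y$ lies in a part $P_n$ with more than one face. This part is positive, and $|\partial P_n|\leq 14k$.

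We claim that the sets $P_n$ exhaust $R$. Let $Y'$ be compact and connected with $Y\subseteq Y'\subseteq R$. It suffices to show that, for large $n$, no face meeting $Y'$ has an edge in $\partial P_n$. If $|\partial P_n|\geq 5$, this holds because $\partial P_n\subseteq D$. If $|\partial P_n|=3$, such an edge would lie on a cycle of length at most 3 in $\partial P_n$. This cycle is away from $\Gamma$, so it is a cycle of $\sG_n$ and bounds a face $f$. Then $P_n$ consists of all faces other than $f$. Since $q\geq|S|+2$, the part $\{f\}$ is positive as well, so the edges of $f$ belong to $F$. This is impossible, because $F$ is near $\Gamma$. The claim follows.

Each component of $\sK_n^*-P_n$ is a union of parts. Since $q-1>|S|$, some component $X$ contains more positive parts than negative parts. By Lemma \ref{lemma_separation}, at most two edges of $F$ have an end in $X$. By Lemma \ref{lemma_two_edges}, some perfect matching of $\sK_n^*$ avoids them. Every positive part in $X$ has odd order, so a matching edge leaves it. This edge is not in $F$, so it ends in a negative part, which again lies in $X$. We obtain an injection from the positive parts in $X$ to the negative parts in $X$, a contradiction.
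\end{proof}

\subsection{The case where \texorpdfstring{$O$}{O} is infinite}

Since $O\setminus\Gamma$ is infinite, $R$ contains a point of $O$. For large $n$, there is an odd vertex near this point. The faces around that vertex form an odd cycle in $\sK_n^*-D$, and by Lemma \ref{lemma_singletons} each of them is a part by itself. This contradicts (\ref{eqn_alternate}).

\subsection{The case where \texorpdfstring{$O$}{O} is finite}

All odd vertices of $\sG_n$ lie in $\Omega$, while the reductions in (K1) take place near $\Gamma$. As long as all vertices near $\Gamma$ are even, no double fold is made. By Lemma \ref{lemma_even}, the next reduction then changes the chain of all edges only by a boundary, and in particular it creates no odd vertex. By induction, $E(\sK_n)$ is a relative cycle of class $\omega$ in $H_1(\Sigma,\Omega)$.

Let $H$ be the subgraph of $\sK_n^*-F_1$ induced on the faces disjoint from $\Omega$. A cycle of $H$ traces a closed curve which misses $\Omega$ and $F_1$. The length of the cycle is the number of crossings of this curve with $E(\sK_n)$. Modulo 2, this is the intersection number of the curve with $\omega\in\{0,[F_1]\}$, which is 0. So $H$ is bipartite. Let $\sigma:V(H)\to\{1,-1\}$ be a proper coloring.

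\medskip

Let $A_n$ be the component of $\sK_n^*-D$ which contains the faces at a fixed point of $R$. Since $R$ is connected, these sets exhaust $R$. They are unions of parts, and $\partial A_n\subseteq D$. Choose a simple closed curve $J\subseteq R$ which bounds a disk disjoint from $\Gamma$ with $\Omega$ in its interior. Call a face \textit{outer} if it meets $J$ or lies outside this disk. For large $n$, the outer faces are vertices of $H$, and they include all faces incident with an edge of $F$.

The faces meeting $J$ are connected in $\sK_n^*-D$ and belong to $A_n$. By Lemma \ref{lemma_singletons}, each of them is a part by itself. So any other part with an outer face consists only of outer faces. Such a part is bipartite in $\sK_n^*-F$ and factor-critical, and hence it is a single face too.

Every outer face in $A_n$ is joined to a face meeting $J$ by a path of outer faces in $\sK_n^*-D$. Along such paths $\sigma$ alternates, and so does $\lambda$ by (\ref{eqn_alternate}). After replacing $\sigma$ by $-\sigma$ if necessary, we get
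\begin{equation}\label{eqn_agree}
\lambda(f)=\sigma(f)\quad\textrm{for every outer face $f\in A_n$.}
\end{equation}

\medskip

Let $X$ be a component of $\sK_n^*-A_n$ which touches some $F_i$ with $i\geq2$. We claim that $W(X)\leq 0$. By Lemma \ref{lemma_separation}, $X$ touches no other $F_j$, and so $W(X)\leq 4$. No face of $X$ meets $J$, so all faces of $X$ and all their neighbors are outer. Hence every edge with an end in $X$ belongs to $H$. Sum $\sigma$ over all ends of edges at faces of $X$. The edges inside $X$ cancel, and with (\ref{eqn_agree}) we obtain
$$3\sum_{f\in X}\sigma(f)=-\sum_{e\in\partial X}\sigma(f_e)=-\sum_{e\in\partial X}\lambda(f_e).$$
By (\ref{eqn_weight}), $W(X)$ is divisible by 3. It is also even and at most 4, which proves the claim.

No edge joins two components of $\sK_n^*-A_n$, so no weight is counted in two of these sums $W(X)$. Consider the weights which are counted in none of them. An edge of $F_i$ with $i\geq 2$ which is not counted has both ends in $A_n$, so it has weight 0 by (\ref{eqn_agree}). Thus only the two edges of $F_1$ can still have positive weight, and the sum of all weights is at most 4. This contradicts (\ref{eqn_total}), and Theorem \ref{thm_main} follows. \qed

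\section{Face hypergraphs and transversals}\label{section_consequences}

In this section we deduce Theorems \ref{thm_graphs} and \ref{thm_transversal}, and we show that $w(\Sigma)$ is unbounded. We use a standard way to fill large faces.

\begin{lemma}\label{lemma_fill}
Let $G$ be a loopless 2-cell embedded graph whose facial walks have length at least 3. Then $G$ is contained in a loopless triangulation of the same edge-width in which the triangular faces of $G$ are still faces.
\end{lemma}
\begin{proof}
Inside a face with boundary walk $u^0_1\dots u^0_\ell$, where $\ell\geq4$, draw nested cycles $u^j_1\dots u^j_\ell$ for $j=1,\dots,\ell$. Join $u^j_i$ to $u^{j-1}_i$ and $u^{j-1}_{i+1}$, and cone off the innermost cycle. A path across the face which avoids the apex projects by $u^j_i\mapsto u^0_i$ to a homotopic boundary walk which is no longer. A path across the face through the apex has length greater than $\ell$, so it too can be replaced by a boundary walk which is no longer. Hence the edge-width does not drop.
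\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_graphs}]
The graph is simple and $\Sigma$ is not the sphere, so every facial walk has three consecutive vertices which are distinct. In each face of length at least 4, add a chord which cuts off a triangle on three such vertices. Every chord is homotopic to a path of length 2, so the edge-width is still at least $w(\Sigma)$. Now apply Lemma \ref{lemma_fill} and Theorem \ref{thm_main}. Each original face contains the three vertices of a face of the triangulation, so it is not monochromatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_transversal}]
We show by induction on the Euler genus that there is a set $Z$ of at most $c(\Sigma)$ vertices, and a 2-coloring of the other vertices, such that no face disjoint from $Z$ is monochromatic. Then $Z$ together with the smaller color class is a transversal.

If $\Sigma$ is the sphere or the edge-width is at least $w(\Sigma)$, take $Z=\emptyset$. Otherwise, cut $\Sigma$ along a non-contractible cycle $C$ of length less than $w(\Sigma)$, and cone off each boundary component. This gives one or two loopless triangulations of surfaces of smaller Euler genus. Every face of $\sK$ disjoint from $C$ is a face of one of them. Let $Z$ consist of $V(C)$ and the vertices of $\sK$ in the sets given by induction. There are only finitely many surfaces of smaller Euler genus, so $|Z|$ is bounded in terms of $\Sigma$.
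\end{proof}

The connected sums described in \cite[Section 7]{BDL} have transversal number at least $n/2-O(1)$. So Theorem \ref{thm_transversal} is tight up to the value of $c(\Sigma)$.

\begin{eg}\label{eg_genus}
For every $r\geq4$ there is a connected 3-uniform hypergraph whose girth and chromatic number are at least $r$ \cite{EH}. As in \cite{KR}, we extend it to a face hypergraph. Replace each hyperedge by a triangle, and choose a rotation system in which these triangles are faces. They are the only cycles of length less than $r$. By Lemma \ref{lemma_fill}, we obtain a triangulation of some surface which has edge-width at least $r$ and needs at least $r$ colors in a weak coloring. \qed
\end{eg}

\section{Final remarks}\label{section_final}

We end with two problems which our method leaves open.

\medskip

Let $w_g$ be the least value of $w(\Sigma)$ which works for all surfaces of Euler genus at most $g$. It is finite by Theorem \ref{thm_main}, and it tends to infinity by Example \ref{eg_genus}. Our proof passes to limits and relies on Theorem \ref{thm_RS}, so it gives no explicit upper bound.

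\begin{Q}
How fast does $w_g$ grow? Is $w_g\in O(\log g)$?
\end{Q}

Thomassen \cite{Thomassen2} proved that every planar graph can be colored from arbitrary lists of size 2 without a monochromatic triangle. Both our folds and the passage to perfect matchings use the fact that all vertices have the same two colors available. So the list version needs a different argument.

\begin{Q}
Can every triangulation of a fixed surface with sufficiently large edge-width be weakly colored from arbitrary lists of size 2?
\end{Q}

\end{document}
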